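\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\newtheorem{constr}[thm]{Construction}
\newenvironment{construction}[1]
 {\begin{constr}[{for Problem~\ref{#1}}]}{\qed\end{constr}}

\newcommand{\up}{\mathbin{\uparrow}}
\newcommand{\dn}{\mathbin{\downarrow}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\id}{\mathrm{id}}

\title{Directed transport and the fibrations of finite spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we determine which maps between finite $T_0$ spaces are Hurewicz fibrations and which are Serre fibrations.

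Our tool is the pair of one-sided transport operations that come with North's homomorphism types. We show that together they generate a transport along all continuous paths, although such a path may change direction infinitely often.

Our main result is that a map of finite spaces is a Hurewicz fibration if and only if it becomes a Grothendieck bifibration once its down beat points are deleted. Cianci and Ottina found this condition to be necessary, and we prove that it is sufficient over every base. Hurewicz fibrations can therefore be recognized in polynomial time. We also characterize the Serre fibrations, and show that no algorithm recognizes them.

We close by asking which classical fibrations have finite models of each kind. The Hopf fibration has a Serre model but no Hurewicz model.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite $T_0$ space is the same thing as a finite poset, and much of homotopy theory has been translated across this dictionary. In 1966, Stong described the homotopies and homotopy equivalences of finite spaces in terms of their order \cite{Sto66}. In the same year, McCord showed that a finite space is weakly equivalent to its order complex, so that finite spaces carry the weak homotopy types of all finite complexes \cite{McC66}. See \cite{Bar11} for the theory that grew from these two papers. More recently, Cianci and Ottina described the cofibrations \cite{COa}.

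The fibrations have been missing from the dictionary. The difficulty is that the paths in a finite space are not finite objects. A path in the Sierpi\'nski space $\two=\{0<1\}$ amounts to an arbitrary closed subset of the interval, for instance a Cantor set. To lift a path, one may have to move up and down the order infinitely often, and the result must depend continuously on the path.

A single such move is the subject of directed type theory. North's homomorphism type has a right and a left elimination rule \cite{Nor19}. Each gives a transport in one direction, and each has a computation rule which makes transport along an identity strictly trivial. North explains the right rule in the category of categories by a weak factorization system in which the arrow $\two$ takes the place of the reversible interval.

In this paper, we read $\two$ as the Sierpi\'nski space and build undirected transport out of the two directed ones. We approximate a path by finite zigzags and transport along those. The computation rules force the results to decrease as the approximation improves, and their limit is a continuous lifting function (Theorem~\ref{regular}). This yields a combinatorial characterization of the Hurewicz fibrations between finite spaces (Theorem~\ref{hurewicz}). We then show that the Serre fibrations are the maps for which just one of the two transports is defined up to a contractible choice and is a weak equivalence (Theorem~\ref{serre}).

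\subsection{Previous work}

The problem of describing the Hurewicz fibrations between finite spaces was taken up by Cianci and Ottina in \cite{COb}, which is the closest earlier work. They study the removal of beat points of a map, show that a Hurewicz fibration without down beat points is a Grothendieck bifibration, and obtain converses for special bases. Thus the reduction in Construction~\ref{reduce} and the necessity in Theorem~\ref{hurewicz} should be credited to them. We include short proofs of both. In \cite{COc}, they treat fibre bundles over posets. To our knowledge, sufficiency over an arbitrary base has remained open, and the Serre fibrations have not been characterized.

Several other ideas are borrowed. Lamarche has used zigzags and bifibrations to model identity types in categories \cite{Lam14}. Our completeness condition is that of the monotone convergence spaces of domain theory \cite{GHK}. Condition (S1) in Theorem~\ref{serre} is Grothendieck's smoothness of a functor \cite{Mal05}, and the theorem is analogous to Meigniez's criterion for a submersion to be a fibration \cite{Mei02}. Its proof uses a lemma of Weiss \cite{Wei05} and the classical extension method of Kuratowski and Dugundji.

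\subsection{Organization}

In Section~\ref{sec:transport}, we define the two transports for a map into a poset. In Section~\ref{sec:lifting}, we construct a lifting function from them. We characterize the Hurewicz fibrations in Section~\ref{sec:hurewicz} and the Serre fibrations in Section~\ref{sec:serre}. In Section~\ref{sec:models}, we apply both results to finite models of classical fibrations.

\section{The two transports}
\label{sec:transport}

In this section, we fix our conventions and carry North's transports over to topology.

\subsection{Spaces and orders}

For points $x,y$ of a space, we write $x\le y$ if every open set containing $y$ contains $x$. Open sets are then down-closed, and continuous maps are monotone. Products and subspaces carry the product order and the induced order. Two continuous maps $f\le g$ are homotopic: use $f$ at times $t<1$ and $g$ at time $1$.

We regard a poset $B$ as the space whose open sets are all the down-closed sets. The smallest neighbourhood of $b$ is $U_b=\{a\mid a\le b\}$. A map out of a poset is continuous if and only if it is monotone. A map $f$ into a poset is continuous if and only if every $x$ has a neighbourhood on which $f\le f(x)$. By a \emph{finite space} we always mean a finite $T_0$ space, that is, a finite poset.

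We write $|B|$ for the realization of the order complex of $B$. There is a natural weak homotopy equivalence $|B|\to B$ \cite{McC66}. Weakly contractible spaces are nonempty by convention. Given $p\colon E\to B$ and $Z\subseteq B$, we put $E_Z=p^{-1}(Z)$, and we use $E_b$, $E_{\ge b}$ and $E_{>b}$ in the same way.

Let $I=[0,1]$, and give $B^I$ the compact-open topology. If $\gamma\le\gamma'$ pointwise, then $\gamma\le\gamma'$ in $B^I$. A \emph{lifting function} for $p$ is a continuous map
\[
\Lambda\colon\{(e,\gamma)\in E\times B^I\mid pe=\gamma(0)\}\times I\to E
\]
with $p\Lambda(e,\gamma,t)=\gamma(t)$ and $\Lambda(e,\gamma,0)=e$. It is \emph{regular} if $\Lambda(e,\gamma,t)=e$ whenever $\gamma$ is constant. A map is a \emph{Hurewicz fibration} if it has the homotopy lifting property for all spaces, or equivalently if it has a lifting function. It is a \emph{Serre fibration} if it has the homotopy lifting property for all cubes.

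\subsection{Transport and Grothendieck (op)fibrations}

Let $p\colon E\to B$ be a continuous map from any space to a poset. Following \cite[\S3.8]{Nor19}, we factor $p$ through
\[
E\times_BB^\two=\{(e,b)\in E\times B\mid pe\le b\}.
\]
A \emph{right transport} for $p$ is a continuous lift $(e,b)\mapsto e\up b$ in the following square.
\[
\xymatrix@C=5em{
E\ar[d]_{e\mapsto(e,pe)}\ar@{=}[r]&E\ar[d]^p\\
E\times_BB^\two\ar@{-->}[ur]\ar[r]_-{(e,b)\mapsto b}&B}
\]
Thus $p(e\up b)=b$ and $e\up pe=e$. The second equation is the computation rule. Dually, a \emph{left transport} is a continuous map $(e,b)\mapsto e\dn b$, defined for $b\le pe$, with $p(e\dn b)=b$ and $e\dn pe=e$. When $b$ is comparable with $pe$, we write $e\cdot b$ for whichever of the two applies.

The next lemma is the form in which we use the computation rules.

\begin{lemma}\label{confine}
Suppose that $x\cdot b$ is defined.
\begin{enumerate}
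\item[(a)] If $x\le z$ and $b\le pz$, then $x\cdot b\le z$.
\item[(b)] If $z\le x$ and $pz\le b$, then $z\le x\cdot b$.
\end{enumerate}
In particular, $x\le x\up b$ and $x\dn b\le x$ whenever these are defined.
\end{lemma}
\begin{proof}
The pair $(z,pz)$ lies in the domain of either transport and is sent to $z$. In (a) we have $(x,b)\le(z,pz)$, and in (b) we have $(z,pz)\le(x,b)$. The transport is continuous, hence monotone.
\end{proof}

A map of posets $p\colon E\to B$ is a \emph{Grothendieck opfibration} if, whenever $pe\le b$, the set $\{z\mid e\le z,\ b\le pz\}$ has a least element and this element lies over $b$. It is a \emph{Grothendieck fibration} if the order-dual condition holds, and a \emph{bifibration} if both do.

\begin{prop}\label{opfib}
A map of posets has a right transport if and only if it is a Grothendieck opfibration, and a left transport if and only if it is a Grothendieck fibration. These transports are unique.
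\end{prop}
\begin{proof}
By Lemma~\ref{confine}, $e\up b$ is the required least element. Conversely, that least element is monotone in $(e,b)$ and equals $e$ when $b=pe$. The other case is dual.
\end{proof}

For an opfibration of posets, it follows that $(e\up b)\up c=e\up c$. Moreover, $e\le z$ holds if and only if $pe\le pz$ and $e\up pz\le z$. So $b\mapsto E_b$ is a functor, and $E$ is its Grothendieck construction.

\section{The lifting function}
\label{sec:lifting}

In this section, we pass from the two directed transports to a transport along arbitrary paths.

Call a subset $D$ of a space \emph{filtered} if it is nonempty and any two of its points have a common lower bound in $D$. A \emph{limit} of $D$ is a lower bound of $D$ which lies in the closure of $D$. Call a space \emph{complete} if every filtered subset has a limit. Finite spaces and $T_1$ spaces are complete, since there $D$ has a least element. So is every sober space, where we take the generic point of the closure of $D$.

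\begin{prob}\label{lifting}
Let $B$ be a poset, and let $p\colon E\to B$ be a continuous map with complete fibres. To construct, from a right and a left transport, a regular lifting function for $p$.
\end{prob}

\begin{example}
Let $B=\two$, let $E$ be finite, and let $e$ lie over $0$. Our lift of $\gamma$ will rest at $e$ until $\gamma$ first reaches $1$. From then on, it will be at $e\up1$ when $\gamma$ is at $1$ and at $(e\up1)\dn0$ when $\gamma$ is at $0$. Further oscillation has no effect, since $((e\up1)\dn0)\up1=e\up1$. Over a larger base, different zigzags have different effects, and we will have to take a limit.
\end{example}

\subsection{Partitions}

Let $\gamma$ be a path in $B$. Call an interval $[u,v]\subseteq I$ \emph{simple} if $\gamma([u,v])$ is bounded above by $\gamma(u)$ or by $\gamma(v)$. Then $\gamma(u)$ and $\gamma(v)$ are comparable, and the larger of them is such a bound. A \emph{$\gamma$-partition} $P$ of $[u,v]$ is a sequence $u=t_0\le\dots\le t_n=v$, with $n\ge1$, in which each $[t_{i-1},t_i]$ is simple. It determines a continuous map
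\[
T_P\colon E_{\gamma(u)}\to E_{\gamma(v)},\qquad
T_P(e)=(\cdots(e\cdot\gamma(t_1))\cdots)\cdot\gamma(t_n).
\]
By the computation rules, repeating a point of $P$ does not change $T_P$.

\begin{lemma}\label{cousin}
Every finite subset of $[0,t]$ is contained in a $\gamma$-partition of $[0,t]$.
\end{lemma}
\begin{proof}
This is the argument of Cousin's lemma. It suffices to find a $\gamma$-partition of each interval $[u,v]$. Let $S$ be the set of $w\in[u,v]$ such that $[u,w]$ has one. Then $u\in S$. Put $s=\sup S$. Since $\gamma\le\gamma(s)$ near $s$, every short interval with an endpoint at $s$ is simple. This shows first that $s\in S$, and then that $s=v$.
\end{proof}

\begin{lemma}\label{compare}
Let $P=(t_0,\dots,t_n)$ be a $\gamma$-partition of $[0,t]$, and let $c_i$ be the larger of $\gamma(t_{i-1})$ and $\gamma(t_i)$. Let $Q$ be a $\gamma'$-partition of $[0,t']$ which contains points $0=s_0\le\dots\le s_n=t'$ such that
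\[
\gamma'(s_i)\le\gamma(t_i)\quad\text{and}\quad
\gamma'([s_{i-1},s_i])\subseteq U_{c_i}\qquad(1\le i\le n).
\]
If $x$ lies over $\gamma'(0)$, $z$ lies over $\gamma(0)$, and $x\le z$, then $T_Q(x)\le T_P(z)$.
\end{lemma}
\begin{proof}
Let $z_i$ be the transport of $z$ along $P$ up to time $t_i$, and let $x_i$ be the transport of $x$ along $Q$ up to time $s_i$. We show $x_i\le z_i$ by induction on $i$.

Let $w$ be whichever of $z_{i-1}$ and $z_i$ lies over $c_i$. Then $x_{i-1}\le z_{i-1}\le w$. We reach $x_i$ from $x_{i-1}$ by finitely many transports, each to a point below $c_i=pw$. So $x_i\le w$ by repeated use of Lemma~\ref{confine}(a). If $w=z_i$, we are done. Otherwise $x_i\le z_{i-1}$ and $px_i\le\gamma(t_i)$, and Lemma~\ref{confine}(b) gives $x_i\le z_{i-1}\cdot\gamma(t_i)=z_i$.
\end{proof}

\subsection{The limit}

\begin{construction}{lifting}\label{lambda}
For $e$ over $\gamma(0)$ and $t\in I$, consider
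\[
D(e,\gamma,t)=\{T_P(e)\mid P\text{ is a $\gamma$-partition of }[0,t]\}
\subseteq E_{\gamma(t)}.
\]
By Lemma~\ref{cousin}, there is a $\gamma$-partition, and any two are contained in a third. If $Q$ contains $P$, then Lemma~\ref{compare}, with $\gamma'=\gamma$ and $s_i=t_i$, gives $T_Q(e)\le T_P(e)$. So $D(e,\gamma,t)$ is filtered.

We let $\Lambda(e,\gamma,t)$ be a limit of this set in the fibre, and we take its only element when it is a singleton. Then $p\Lambda(e,\gamma,t)=\gamma(t)$. If $t=0$ or $\gamma$ is constant, the set is $\{e\}$, and so $\Lambda(e,\gamma,t)=e$.

It remains to prove continuity. Let $W\subseteq E$ be an open set containing $\Lambda(e,\gamma,t)$. There is a $\gamma$-partition $P=(t_0,\dots,t_n)$ of $[0,t]$ with $T_P(e)\in W$. If $t>0$, we may assume that $t_{n-1}<t$. Choose a compact interval $J\subseteq[t_{n-1},1]$ which is a neighbourhood of $t$ in $I$ and on which $\gamma\le\gamma(t)$. With $c_i$ as in Lemma~\ref{compare}, the conditions
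\[
\gamma'(t_i)\le\gamma(t_i),\qquad
\gamma'([t_{i-1},t_i])\subseteq U_{c_i},\qquad
\gamma'(J)\subseteq U_{\gamma(t)},
\]
for all $i$, define an open neighbourhood of $\gamma$ in $B^I$. The conditions
\[
pe'\le\gamma(0),\qquad T_P(e'\up\gamma(0))\in W
\]
define an open neighbourhood of $e$ in $E$.

Take $\gamma'$ and $e'$ in these neighbourhoods with $pe'=\gamma'(0)$, and take $t'\in J$. Put $s_i=t_i$ for $i<n$, and put $s_n=t'$. Choose a $\gamma'$-partition $Q$ of $[0,t']$ containing the $s_i$. The hypotheses of Lemma~\ref{compare} hold. For $i=n$, this is because $[s_{n-1},s_n]\subseteq[t_{n-1},t_n]\cup J$ and $\gamma(t)\le c_n$. Since $e'\le e'\up\gamma(0)$, we get
\[
\Lambda(e',\gamma',t')\le T_Q(e')\le T_P(e'\up\gamma(0))\in W.
\]
As $W$ is down-closed, it contains $\Lambda(e',\gamma',t')$.
\end{construction}

\begin{thm}\label{regular}
Let $B$ be a poset, and let $p\colon E\to B$ be a continuous map with complete fibres. Then $p$ has a regular lifting function if and only if it has a right and a left transport. In particular, a map of finite spaces has a regular lifting function if and only if it is a bifibration.
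\end{thm}
\begin{proof}
One direction is Construction~\ref{lambda}. For the other, given $a\le b$, let $\gamma_{a,b}$ be the path equal to $a$ on $[0,1)$ and to $b$ at $1$. It depends monotonically, hence continuously, on $(a,b)$. If $\Lambda$ is regular, then $e\up b=\Lambda(e,\gamma_{pe,b},1)$ is a right transport. The reversed paths give a left transport. The last sentence follows from Proposition~\ref{opfib}.
\end{proof}

\section{The Hurewicz fibrations}
\label{sec:hurewicz}

In this section, we drop the requirement of regularity. Let $p\colon E\to B$ be a map of finite spaces.

A path starting at $e$ may fall at once to any point below $e$. This motivates the following notion. A \emph{deflation} of $p$ is a monotone map $r\colon E\to E$ with $pr=p$ and $r\le\id$. We call $p$ \emph{reduced} if its only deflation is the identity. A point $e$ is a \emph{down beat point} of $p$ if $\{x\mid x<e\}$ has a greatest element and this element lies in the same fibre as $e$.

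\begin{prob}\label{reduction}
To construct a least deflation $\rho$ of $p$, which retracts $E$ onto a subspace $E^\circ$ such that the restriction $p^\circ\colon E^\circ\to B$ is reduced.
\end{prob}

\begin{construction}{reduction}\label{reduce}
If $e$ is a down beat point, then sending $e$ to the greatest point below it, and fixing all other points, is a deflation with image $E\setminus\{e\}$. Conversely, let $r\ne\id$ be a deflation, and let $e$ be minimal among the points that $r$ moves. For $x<e$ we have $x=rx\le re<e$, so $e$ is a down beat point.

We therefore delete down beat points one at a time, until the remaining map $p^\circ\colon E^\circ\to B$ has none. It is reduced. The composite $\rho$ of the retractions is a deflation of $p$. If $r$ is any deflation of $p$, then $\rho r$ restricts to a deflation of $p^\circ$, which must be the identity. Hence $\rho=\rho r\rho\le r$. So $\rho$ is the least deflation, and $E^\circ$ does not depend on our choices.
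\end{construction}

\begin{thm}\label{hurewicz}
A map $p\colon E\to B$ of finite spaces is a Hurewicz fibration if and only if $p^\circ$ is a bifibration. This can be decided in time polynomial in the sizes of $E$ and $B$.
\end{thm}
\begin{proof}
Suppose that $p^\circ$ is a bifibration. By Theorem~\ref{regular}, it has a lifting function $\Lambda^\circ$. Put
\[
\Lambda(e,\gamma,t)=
\begin{cases}
e&\text{if }t=0,\\
\Lambda^\circ(\rho e,\gamma,t)&\text{if }t>0.
\end{cases}
\]
This is continuous where $t>0$. For $(e',\gamma',t')$ near $(e,\gamma,0)$, we have both $e'\le e$ and $\Lambda^\circ(\rho e',\gamma',t')\le\rho e\le e$. So $\Lambda$ is continuous everywhere, and it is a lifting function for $p$.

Conversely, suppose that $p$ has a lifting function. Composing with $\rho$ gives a lifting function $\Lambda^\circ$ for $p^\circ$. Write $\bar b$ for the constant path at $b$. Since $E^\circ$ is finite, there is an $\varepsilon\in(0,1]$ such that $\Lambda^\circ(e,\overline{pe},\varepsilon)\le e$ for all $e\in E^\circ$. The map $e\mapsto\Lambda^\circ(e,\overline{pe},\varepsilon)$ is then a deflation of $p^\circ$, so it is the identity.

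For $pe\le b$, let $\gamma$ be $pe$ on $[0,\varepsilon)$ and $b$ on $[\varepsilon,1]$, and put $e\up b=\Lambda^\circ(e,\gamma,\varepsilon)$. For $b\le pe$, let $\gamma$ be $pe$ at $0$ and $b$ on $(0,1]$, and put $e\dn b=\Lambda^\circ(e,\gamma,\varepsilon)$. Both operations are monotone in $(e,b)$, and we have just checked their computation rules. By Proposition~\ref{opfib}, $p^\circ$ is a bifibration.

Finally, Construction~\ref{reduce} deletes each point at most once, and one finds a down beat point by inspecting the order. The bifibration condition asks for one least or greatest element for each comparable pair $(pe,b)$ with $e\in E^\circ$. All of this takes polynomial time.
\end{proof}

The usual local-to-global theorem for Hurewicz fibrations requires a numerable cover. On a connected finite space every continuous real function is constant, so that theorem gives nothing. Its conclusion holds nevertheless.

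\begin{cor}\label{local}
A map of finite spaces which is a Hurewicz fibration over each member of an open cover of its base is a Hurewicz fibration.
\end{cor}
\begin{proof}
Such a map $p$ is a Hurewicz fibration over each $U_b$. A deflation of $p$ restricts to one over $U_b$. A deflation over $U_b$ extends by the identity to one of $p$, because $E_{U_b}$ is down-closed. So the least deflation over $U_b$ is the restriction of $\rho$. By Theorem~\ref{hurewicz}, $p^\circ$ has both transports over each $U_b$. They are unique, so they agree on overlaps and glue to transports for $p^\circ$.
\end{proof}

\section{The Serre fibrations}
\label{sec:serre}

In this section, we characterize the Serre fibrations. When $p$ has a left transport, $e\dn a$ is the greatest element of $U_e\cap E_a$. We now regard this whole set as the space of possible transports of $e$.

\begin{thm}\label{serre}
A map $p\colon E\to B$ of finite spaces is a Serre fibration if and only if the following conditions hold.
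\begin{enumerate}
\item[(S1)] For all $e\in E$ and $a\le pe$, the space $U_e\cap E_a$ is weakly contractible.
\item[(S2)] For all $a\le b$, the inclusion $E_b\subseteq E_{[a,b]}$ is a weak homotopy equivalence, where $[a,b]=\{c\mid a\le c\le b\}$.
\end{enumerate}
\end{thm}

Recall that a map is a \emph{Serre microfibration} if every homotopy lifting problem on $I^n\times I$ can be solved on $I^n\times[0,\varepsilon]$ for some $\varepsilon>0$. This property passes to pullbacks and, by compactness, to open subsets of the total space. We use two known facts. A Serre microfibration with weakly contractible fibres is a Serre fibration \cite[Lemma~2.2]{Wei05}. A map which is a Serre fibration over each member of an open cover of its base is a Serre fibration \cite[\S6.3]{tD08}.

\subsection{Lifting for a short time}

\begin{lemma}\label{extend}
Assume \textup{(S1)}. Let $C\subseteq\mathbb R^N$ be compact, and let $g\colon C\to E_{\ge b}$ be continuous. Then $g$ extends continuously to an open set $V\supseteq C$ so that $g(V\setminus C)\subseteq E_b$.
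\end{lemma}
\begin{proof}
We may assume that $C$ is nonempty. Subdividing Whitney cubes, choose a locally finite triangulation of $\mathbb R^N\setminus C$ whose closed simplices satisfy $\operatorname{diam}\sigma\le d(\sigma,C)$. We define $g$ on a subcomplex by induction on dimension. Suppose that $g$ is defined on $\partial\sigma$ and that
\[
C_\sigma=\{x\in C\mid g(\partial\sigma)\subseteq U_{g(x)}\}
\]
is nonempty. Choose $x_\sigma\in C_\sigma$ with $d(x_\sigma,\sigma)\le2d(C_\sigma,\sigma)$, and use (S1) to extend $g$ to a map $\sigma\to U_{g(x_\sigma)}\cap E_b$. In all other cases, leave $g$ undefined on the interior of $\sigma$.

Fix $x\in C$. Choose $\delta_{-1}>0$ so that $g\le g(x)$ at all points of $C$ within $\delta_{-1}$ of $x$, and put $\delta_k=\delta_{k-1}/4$. We claim that $g$ is defined, with values in $U_{g(x)}$, on every simplex $\sigma$ of dimension at most $k$ with $d(x,\sigma)<\delta_k$.

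Indeed, put $r=d(x,\sigma)$. Then $\operatorname{diam}\sigma\le r$, so every proper face of $\sigma$ is within $2r<\delta_{k-1}$ of $x$. By induction on $k$, the map $g$ is defined on $\partial\sigma$ and $x\in C_\sigma$. Therefore $d(x_\sigma,\sigma)\le2r$, and $d(x_\sigma,x)\le4r<\delta_{-1}$. It follows that $g(\sigma)\subseteq U_{g(x_\sigma)}\subseteq U_{g(x)}$.

So $g$ is defined, and is at most $g(x)$, on the open ball of radius $\delta_N$ about $x$. Let $V$ be the union of these balls. Then $g$ is continuous at the points of $C$ by the claim, and on $V\setminus C$ by local finiteness.
\end{proof}

\begin{prop}\label{micro}
A map of finite spaces is a Serre microfibration if and only if it satisfies \textup{(S1)}.
\end{prop}
\begin{proof}
Assume (S1). Put $X=I^n\times I$ and $A=I^n\times\{0\}$. Let $H\colon X\to B$ be a map with a lift on $A$. Choose up-closed sets $\varnothing=Z_0\subset\dots\subset Z_m=B$, each obtained from the previous one by adding a point. By induction on $i$, we find a compact neighbourhood $X_i$ of $A$ in $X$ and an extension of the lift to the compact set
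\[
A_i=A\cup(X_i\cap H^{-1}Z_i).
\]
We start with $X_0=X$, and the case $i=m$ is what we need.

Let $Z_i\setminus Z_{i-1}=\{b\}$. Put $Y=\{x\in X\mid H(x)\ge b\}$, a compact set, and put $C=A_{i-1}\cap Y$. Lemma~\ref{extend} extends the lift on $C$ to a map $g\colon V\to E$. The compact set $Y\setminus V$ misses $A$, so we can choose $X_i\subseteq X_{i-1}$ disjoint from it. Now $A_i$ is the union of the closed sets $A_{i-1}\cap X_i$ and $Y\cap X_i$, whose intersection lies in $C$. We use the old lift on the first and $g$ on the second. The result is a lift, because $H=b$ on $(Y\cap X_i)\setminus C$.

Conversely, let $p$ be a Serre microfibration. Let $a\le pe$, and let $s\colon S^{n-1}\to U_e\cap E_a$ be continuous, where $n\ge0$ and $S^{-1}=\varnothing$. Extend $s$ to the disc $D^n$ by $h(0)=e$ and $h(x)=s(x/\|x\|)$ for $x\ne0$. Let $H\colon D^n\times I\to B$ be $pe$ at $(0,0)$ and $a$ elsewhere. Both maps are continuous. There is a lift of $H$ on some $D^n\times[0,\varepsilon]$ which extends $h$. For small $\varepsilon$, its values lie in the open set $U_e$. Its restriction to the disc $S^{n-1}\times[0,\varepsilon]\cup D^n\times\{\varepsilon\}$ then fills $s$ in $U_e\cap E_a$.
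\end{proof}

\subsection{Lifting for all time}

Our plan is to find an upper bound for the lift, below which all fibres are weakly contractible. The next lemma provides this bound at time $0$, and the one after it moves the bound into the top fibre. We write $\St\sigma$ for the union of the closed simplices containing $\sigma$.

\begin{lemma}\label{tame}
For every continuous $h\colon I^n\to E$, there are a triangulation of $I^n$, with poset of simplices $\Sigma$, and a monotone map $\kappa\colon\Sigma\to E$ such that $h(\St\sigma)\subseteq U_{\kappa(\sigma)}$ for all $\sigma$.
\end{lemma}
\begin{proof}
For $\delta>0$, the open sets $V_x^\delta=\{y\mid d(x,y)<\delta,\ h(y)\le h(x)\}$ cover $I^n$. Let $\lambda(\delta)\le\delta$ be a Lebesgue number of this cover. Put $\delta_n=1$ and $\delta_{k-1}=\lambda(\delta_k)/3$ for $0\le k\le n$. Take a triangulation whose stars have diameter less than $\delta_{-1}$.

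By induction on $k=\dim\sigma$, choose $x_\sigma$ so that $V_{x_\sigma}^{\delta_k}$ contains $\St\sigma$ and the points $x_\tau$ for all proper faces $\tau$ of $\sigma$. This is possible, since all these points lie within $\delta_{k-1}$ of any given point of $\sigma$. Put $\kappa(\sigma)=h(x_\sigma)$.
\end{proof}

\begin{lemma}\label{flow}
Assume \textup{(S2)}, and suppose that $B$ has a greatest element $\top$. Then there is a strong deformation retraction $R\colon|E|\times I\to|E|$ onto $|E_\top|$ which keeps each $|E_{\ge c}|$ inside itself.
\end{lemma}
\begin{proof}
For each nonempty up-closed $Z\subseteq B$, we construct a strong deformation retraction of $|E_Z|$ onto $|E_\top|$ which preserves each $|E_Z|\cap|E_{\ge c}|$. We use induction on the size of $Z$, the case $Z=\{\top\}$ being trivial.

Otherwise, let $a$ be minimal in $Z$, and put $Z'=Z\setminus\{a\}$. Then $|E_Z|$ is the union of the subcomplexes $|E_{Z'}|$ and $|E_{\ge a}|$, which meet in $|E_{>a}|$. The inclusion of $|E_\top|$ in $|E_{>a}|$ is a homotopy equivalence by induction, and its inclusion in $|E_{\ge a}|$ is one by (S2). So $|E_{\ge a}|$ strongly deformation retracts onto $|E_{>a}|$. Extend this deformation by the identity on $|E_{Z'}|$. If it moves a point of $|E_{\ge c}|$, then $c\le a$, and that point stays in $|E_{\ge a}|\subseteq|E_{\ge c}|$. We follow this deformation by the one for $Z'$.
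\end{proof}

\begin{proof}[Proof of Theorem~\ref{serre}]
A Serre fibration satisfies (S1) by Proposition~\ref{micro}. It satisfies (S2) because it restricts to a Serre fibration over the contractible space $[a,b]$.

Now assume (S1) and (S2). They pass to the restriction of $p$ over each $U_b$, so we may suppose that $B$ has a greatest element $\top$. Let $H\colon I^n\times I\to B$ be a homotopy with initial lift $h$. Take $\Sigma$ and $\kappa$ from Lemma~\ref{tame}, and take $R$ from Lemma~\ref{flow}. By compactness, there is an $\varepsilon\in(0,1]$ such that
\[
H(\St\sigma\times[0,\varepsilon])\subseteq U_{p\kappa(\sigma)}
\qquad\text{for all }\sigma\in\Sigma.
\]
Identify $I^n$ with its barycentric subdivision $|\Sigma|$. For $y\in|E|$, let $\nu(y)$ be the greatest element of the chain which supports $y$. Then $\nu\ge\nu(y)$ near $y$. Define a function
\[
c\colon I^n\times I\to E,\qquad
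c(x,t)=\nu R\bigl(|\kappa|(x),\min(t/\varepsilon,1)\bigr).
\]
It need not be continuous, but $c\ge c(x,t)$ near each $(x,t)$.

We claim that $h(x)\le c(x,0)$ and $H(x,t)\le pc(x,t)$. Let $x$ be supported by the chain $\sigma_0<\dots<\sigma_k$. Then $x$ lies in every $\St\sigma_i$, so $h(x)\le\kappa(\sigma_k)=c(x,0)$. Put $a=p\kappa(\sigma_0)$. The point $|\kappa|(x)$ lies in $|E_{\ge a}|$, and $R$ keeps it there. For $t\le\varepsilon$, we therefore have $H(x,t)\le a\le pc(x,t)$. For $t\ge\varepsilon$, we have $pc(x,t)=\top$. This proves the claim.

Consider the space
\[
\Omega=\{(x,t,e)\in I^n\times I\times E\mid pe=H(x,t),\ e\le c(x,t)\}.
\]
It is open in the pullback of $p$ along $H$. So $\Omega\to I^n\times I$ is a Serre microfibration, by Proposition~\ref{micro}. Its fibre over $(x,t)$ is $U_{c(x,t)}\cap E_{H(x,t)}$, which is weakly contractible by (S1) and the claim. By Weiss's lemma, it is a Serre fibration. Its section $(x,0)\mapsto(x,0,h(x))$ over $I^n\times\{0\}$ therefore extends over $I^n\times I$. The last coordinate of this extension is the required lift.
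\end{proof}

\begin{cor}\label{leftserre}
A map of finite spaces with a left transport is a Serre fibration if and only if $(-)\dn a\colon E_b\to E_a$ is a weak homotopy equivalence for all $a\le b$.
\end{cor}
\begin{proof}
Condition (S1) holds, since $U_e\cap E_a$ has a greatest element. The retraction $(-)\dn a\colon E_{[a,b]}\to E_a$ lies below the identity, so it is a homotopy equivalence. Hence (S2) is the stated condition.
\end{proof}

\subsection{The two notions compared}

\begin{example}\label{cone}
Let $P$ be a finite poset. Adjoin a new greatest element, send it to $1$, and send $P$ to $0$. This gives a map $p_P$ to $\two$, which always has a right transport. Let $P^\circ$ be the reduction of $P$ over a point. By our three theorems, $p_P$
\begin{itemize}
\item has a regular lifting function if and only if $P$ has a greatest element;
\item is a Hurewicz fibration if and only if $P^\circ$ has a greatest element;
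\item is a Serre fibration if and only if $P$ is weakly contractible.
\end{itemize}
The zigzag $x>y<z$ separates the first two conditions, and the zigzag $v<w>x<y>z$ separates the last two.
\end{example}

\begin{cor}
No algorithm decides whether a map from a finite space to $\two$ is a Serre fibration.
\end{cor}
\begin{proof}
In Example~\ref{cone}, let $P$ be the poset of simplices of a finite simplicial complex. Then $p_P$ is a Serre fibration if and only if the complex is contractible. Contractibility of finite complexes is undecidable, as a consequence of work of Novikov; see the appendix of \cite{Tan16}.
\end{proof}

\section{Finite models of classical fibrations}
\label{sec:models}

In this section, we ask how far McCord's finite models extend from spaces to fibrations. The answers for the two kinds of fibration are very different.

\subsection{Hurewicz models}

We use two results of Stong \cite{Sto66}. First, two maps of finite spaces are homotopic if and only if they are joined by a zigzag of pointwise inequalities. Second, every finite space is homotopy equivalent to a finite space $C$ whose identity is homotopic to no other self-map. The self-homotopy equivalences of such a $C$ are its automorphisms, and they form a discrete poset.

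\begin{thm}\label{flat}
Let $p\colon E\to B$ be a Hurewicz fibration of finite spaces with $B$ connected. There are a finite group $G$, a finite $G$-space $C$, a principal $G$-covering $\widetilde B\to B$, and weak homotopy equivalences over $B$
\[
E\longleftarrow E'\longrightarrow\widetilde B\times_GC.
\]
Conversely, every such bundle $\widetilde B\times_GC\to B$ is a Hurewicz fibration.
\end{thm}
\begin{proof}
The converse follows from Corollary~\ref{local}; see also \cite{COc}. For the first statement, note that $E^\circ\subseteq E$ is a homotopy equivalence. So by Theorem~\ref{hurewicz}, we may assume that $p$ has both transports. For $a\le b$, $x\in E_a$ and $y\in E_b$, Lemma~\ref{confine} gives $x\le(x\up b)\dn a$ and $(y\dn a)\up b\le y$. Thus the transports between fibres are homotopy equivalences. Choose $C$ as above, homotopy equivalent to all the fibres, and put $G=\operatorname{Aut}(C)$.

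Let $M(b)$ be the poset of homotopy equivalences $C\to E_b$. Right transport makes $M$ a functor on $B$, and $G$ acts on it by precomposition. Any homotopy equivalence $E_b\to C$ induces a homotopy equivalence $M(b)\to G$ which commutes with the action. So the components of $M(b)$ are contractible, and $G$ permutes them simply transitively. Evaluation and projection give maps
\[
E_b\longleftarrow M(b)\times_GC\longrightarrow\pi_0M(b)\times_GC,
\]
natural in $b$. A choice of component $M_0$ identifies the middle poset with $M_0\times C$. Both maps are then homotopy equivalences, as one sees by restricting them to $\{m\}\times C$ for some $m\in M_0$.

By Thomason's theorem \cite{Tho79}, an objectwise weak equivalence of functors induces a weak equivalence of their Grothendieck constructions. On the left, that construction is $E$. On the right, it is $\widetilde B\times_GC$, where $\widetilde B$ is the Grothendieck construction of $\pi_0M$. Over $U_b$, transport to $b$ identifies $\widetilde B$ with $U_b\times\pi_0M(b)$. So $\widetilde B$ is a principal $G$-covering.
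\end{proof}

\begin{cor}
For a Hurewicz fibration of finite spaces, $\pi_n(E,e)\to\pi_n(B,pe)$ is surjective for all $e$ and all $n\ge2$. In particular, $E$ and $B$ cannot have the weak homotopy types of $S^3$ and $S^2$, respectively.
\end{cor}
\begin{proof}
We may assume that $B$ is connected and replace $E$ by $\widetilde B\times_GC$. Every point of this space lies in the image of a map from $\widetilde B$ over $B$, and a covering induces isomorphisms on $\pi_n$ for $n\ge2$.
\end{proof}

\subsection{Serre models}

Every finite complex is homotopy equivalent to $|B|$ for some finite poset $B$. The following construction thus applies to every fibration whose base and fibres are homotopy finite. It applies in particular to the Hopf fibration.

\begin{prob}\label{model}
Let $B$ be a finite poset, and let $q\colon Y\to|B|$ be a Hurewicz fibration whose fibres have the homotopy types of finite complexes. To construct a Serre fibration of finite spaces $p\colon E\to B$ and a homotopy equivalence $\psi\colon|E|\to Y$ such that $q\psi$ is homotopic to $|p|$.
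\end{prob}

\begin{construction}{model}
For up-closed $Z\subseteq B$, put $Y_Z=q^{-1}|Z|$. Write $Y_{\ge b}$ when $Z=B_{\ge b}$. Each $|B_{\ge b}|$ is contractible. So $Y_{\ge b}$ has the homotopy type of a finite complex, and $Y_{\ge b}\subseteq Y_{\ge a}$ is a homotopy equivalence for $a\le b$.

We build a compact polyhedron $K$, subpolyhedra $K_b$, and a map $\varphi\colon K\to Y$ which restricts to homotopy equivalences $K_b\to Y_{\ge b}$. We treat the points of $B$ one at a time, from the top down. At stage $b$, the map $\varphi$ sends $K_{>b}=\bigcup_{c>b}K_c$ into $Y_{\ge b}$. Using a simplicial mapping cylinder, factor this map as an inclusion of compact polyhedra $K_{>b}\subseteq K_b$ followed by a homotopy equivalence. Then attach $K_b$ along $K_{>b}$. In the end, a point added at stage $b$ lies in $K_a$ exactly when $a\le b$.

For every up-closed $Z$, the map $\bigcup_{b\in Z}K_b\to Y_Z$ is a homotopy equivalence. This follows by induction from the gluing lemma, where we remove a minimal point of $Z$ as in Lemma~\ref{flow}. The inclusions between the $Y_Z$ are closed cofibrations, since they are preimages of closed cofibrations under a Hurewicz fibration \cite{Str68}. So $\varphi$ is a homotopy equivalence.

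Triangulate $K$ so that all $K_b$ are subcomplexes, and let $\Sigma$ be its poset of simplices. Put
\[
E=\{(b,\sigma)\in B\times\Sigma\mid\sigma\subseteq K_b\},
\]
with projections $p\colon E\to B$ and $\pi\colon E\to\Sigma$. The map $p$ has the left transport $(b,\sigma)\dn a=(a,\sigma)$. On order complexes of fibres, this is the homotopy equivalence $K_b\subseteq K_a$. By Corollary~\ref{leftserre}, $p$ is a Serre fibration.

The poset $\pi^{-1}(\Sigma_{\ge\sigma})$ deformation retracts, by $(b,\sigma')\mapsto(b,\sigma)$, onto a copy of $\{b\mid\sigma\subseteq K_b\}$, which has a greatest element. So it is contractible. By Quillen's Theorem~A \cite{Qui73}, $|\pi|\colon|E|\to|\Sigma|=K$ is a homotopy equivalence. Put $\psi=\varphi|\pi|$.

Finally, $q\psi$ and $|p|$ both send a simplex with least vertex $(b,\sigma)$ into the contractible space $|B_{\ge b}|$. These spaces grow with the simplex, so a homotopy between the two maps can be built by induction over skeleta.
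\end{construction}

\subsection{Future work: infinite posets and categories}

Theorem~\ref{regular} allows any poset as a base, but our proofs of Theorems~\ref{hurewicz} and~\ref{serre} use finiteness. We do not know the corresponding characterizations for infinite posets.

North's transports make sense for all small categories, and so does transport along a zigzag. It is natural to try replacing the limit in Construction~\ref{lambda} by a filtered colimit of points of a topos. We expect this to show that a bifibration of small categories induces a morphism of presheaf toposes with a homotopy lifting property, but we have not proved it.

\end{document}
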